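\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ban}{\mathrm{Ban}^{\infty}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\title{Submultiplicative norms on section rings\\ through peak sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Finski's theorem identifying, asymptotically, the
submultiplicative norms on the section ring of an ample line bundle with
sup-norms. Both the continuous and the bounded case are covered. The argument
rests on the mean value property of holomorphic functions. It needs no extension
theorem, no $\overline{\partial}$-estimate and no pluripotential theory.

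\tableofcontents

\section{Introduction}\label{sect_intro}

Let $L$ be an ample line bundle over a connected compact complex manifold $X$ of
dimension $n$. Consider a graded norm $N = \sum N_k$, $N_k = \|\cdot\|_k$, on the
\textit{section ring} $R(X,L) = \oplus_{k \geq 0} H^0(X,L^k)$. It is
\textit{submultiplicative} if
\begin{equation}
  \| f \cdot f' \|_{k+l} \leq \|f\|_k \cdot \|f'\|_l
\end{equation}
for all sections $f, f'$ of degrees $k, l \geq 1$. The model is the graded norm
$\ban(h)$ of a bounded metric $h$ on $L$, whose pieces are the sup-norms
$\ban_k(h) : f \mapsto \sup_X |f|_{h^k}$.

In the other direction, a norm produces a metric. When $L^k$ is very ample, the
\textit{Fubini-Study metric} of $N_k$ is given by
\begin{equation}\label{eq_fs}
  |\xi|_{FS(N_k)} = \min \big\{ \|s\|_k : s \in H^0(X,L^k),\ s(x) = \xi \big\},
  \qquad \xi \in L^k_x.
\end{equation}
If $N$ is submultiplicative, then $FS(N_{k+l}) \leq FS(N_k) \cdot FS(N_l)$, and
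Fekete's lemma allows us to put
\begin{equation}\label{eq_fekete}
  FS(N) := \lim_{k \to \infty} FS(N_k)^{1/k} = \inf_k FS(N_k)^{1/k}.
\end{equation}
Finski discovered that $N$ can be recovered asymptotically from this metric. The
purpose of this note is to prove his result by elementary means.

We write $N \sim N'$ if for each $\epsilon > 0$, the bounds
$e^{-\epsilon k} N_k \leq N'_k \leq e^{\epsilon k} N_k$ hold for all large $k$.

\begin{thm}[{Finski \cite[Theorem 1.1]{Fin}}]\label{thm_cont}
Let $N$ be a submultiplicative graded norm on $R(X,L)$ such that $FS(N)$ is a
continuous metric. Then $N \sim \ban(FS(N))$.
\end{thm}

Without continuity, the conclusion survives in an averaged form. For two norms
$\|\cdot\|$, $\|\cdot\|'$ on a complex vector space of dimension $d$, and for
$p \in [1,+\infty[$, let
\begin{equation}\label{eq_spec}
  \lambda_j := \sup_{\dim W = j} \ \inf_{w \in W \setminus \{0\}}
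  \log \frac{\|w\|'}{\|w\|},
  \qquad
  d_p\big(\|\cdot\|,\|\cdot\|'\big)
  := \Big( \frac{1}{d} \sum_{j=1}^{d} |\lambda_j|^p \Big)^{1/p},
\end{equation}
where $W$ runs over linear subspaces. We write $N \sim_p N'$ if
$d_p(N_k,N'_k) = o(k)$. Finally, $N$ is \textit{bounded} if it dominates
$\ban(h_0)$ for some smooth metric $h_0$ on $L$.

\begin{thm}[{Finski \cite[Theorem 1.3]{Fin}}]\label{thm_bnd}
Let $N$ be a bounded submultiplicative graded norm on $R(X,L)$. Then
$N \sim_p \ban(FS(N))$ for every $p \in [1,+\infty[$.
\end{thm}

Let us recall how these statements were obtained. In \cite{Fin}, Theorem
\ref{thm_cont} is reduced to a comparison of the projective and injective tensor
norms on symmetric algebras, and this comparison is reduced in turn to
$\ell_1$-spaces. Each reduction uses a semiclassical holomorphic extension theorem
of Ohsawa-Takegoshi type. The passage from divisible degrees to all degrees uses
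the multiplicative properties of $L^2$-norms from \cite{FinRing}. Theorem
\ref{thm_bnd} requires, in addition, Darvas's geometry of finite energy classes
\cite{Dar} and its quantization by Darvas-Lu-Rubinstein \cite{DLR}. Finski later
extended the theory to singular varieties and to big line bundles \cite{FinBig};
we do not treat these extensions.

Our proof starts from the observation that submultiplicativity controls powers. If
$\sigma_y$ is a section of fixed degree $m$ with $\|\sigma_y\|_m \leq 1$, then
$\|\sigma_y^q\|_{qm} \leq 1$. We choose $\sigma_y$ peaking at $y \in X$, so that
$|\sigma_y^q|$ is close to a Gaussian centered at $y$. The mean value property
then shows that every section $f$ of degree $qm$, for $q$ large, is an average of
the sections $\sigma_y^q$ with coefficients of size $O(q^n \sup |f|)$. This is
essentially Theorem \ref{thm_cont}. The same computation handles the other degrees
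and bounds the Bergman density. Theorem \ref{thm_bnd} follows from that bound by
Jensen's inequality and an integration by parts with smooth forms.

The tools themselves have a history. Peak sections go back to Tian \cite{Tian}.
The averaging operator (\ref{eq_T}) was used by Catlin-D'Angelo \cite{CD} and
Varolin \cite{Var} in the study of Hermitian sums of squares. The closest
precedent is the work of Tan-To \cite{TT}, who showed by an elementary local
computation that this operator is $\mathrm{Id} + O(1/q)$ for the $L^2$-norm. Our
Lemma \ref{lem_repr} is the sup-norm counterpart of their estimate for
Fubini-Study metrics; see also Berman-Berndtsson-Sj\"ostrand \cite{BBS} for
approximate reproducing kernels. Decomposing holomorphic functions by inverting an
approximate identity is an idea familiar from Coifman-Rochberg \cite{CR}, and
comparing $L^2$-norms through the Bergman density and the Monge-Amp\`ere energy is
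familiar from Donaldson \cite{Don} and Berman-Boucksom \cite{BB}. What we
contribute is the direct derivation of Theorems \ref{thm_cont} and \ref{thm_bnd}
from this one local computation.

No result from the papers just cited is assumed. Besides calculus and linear
algebra, we use two classical facts. The first is John's theorem \cite{John}: for
any norm $\|\cdot\|$ on $\comp^d$, there is a Hermitian norm $H$ with
$\|\cdot\| \leq H \leq \sqrt{d}\, \|\cdot\|$. The second is the leading term of the
Hilbert polynomial:
\begin{equation}\label{eq_hilb}
  n_k := \dim H^0(X,L^k) = \frac{V}{n!} k^n + o(k^n),
  \qquad V := \int_X c_1(L)^n > 0.
\end{equation}

The plan is the following. Section \ref{sect_prel} contains two preliminary
lemmas. In Section \ref{sect_class}, we deduce Theorems \ref{thm_cont} and
\ref{thm_bnd} from an estimate on powers of sections, which is proved in Section
\ref{sect_peak}.

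\medskip
\textbf{Notation.}
A metric on a line bundle is identified with its length function, and products,
roots, ratios and inequalities are understood accordingly. A metric is continuous
if its ratio to a smooth one is a continuous positive function. We let
$dd^c := \frac{\sqrt{-1}}{\pi} \partial \overline{\partial}$, so that
$c_1(L, e^{-u} g) = c_1(L,g) + dd^c u$. Hermitian products are linear in the first
variable.

\section{Preliminaries}\label{sect_prel}

In Section \ref{sect_fs}, we approximate $FS(N)$ from above by smooth metrics. In
Section \ref{sect_energy}, which is needed only for Theorem \ref{thm_bnd}, we
measure the error of such an approximation.

\subsection{Fubini-Study metrics of Hermitian norms}\label{sect_fs}

Here we replace the norms $N_k$ by Hermitian ones. Fix a submultiplicative graded
norm $N$, and write $h := FS(N)$ and $h_k := FS(N_k)^{1/k}$. From now on, all
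degrees are taken so large that the corresponding powers of $L$ are very ample.
By (\ref{eq_fs}) and (\ref{eq_fekete}), we have
$|f(x)|_{h^k} \leq |f(x)|_{FS(N_k)} \leq \|f\|_k$, that is,
\begin{equation}\label{eq_lower}
  \ban_k(h) \leq N_k.
\end{equation}
So both theorems are about upper bounds on $N_k$.

By John's theorem, there are Hermitian norms $H_m$ on $H^0(X,L^m)$ such that
\begin{equation}\label{eq_john}
  e^{\sqrt{m}} N_m \leq H_m \leq e^{\sqrt{m}} \sqrt{n_m}\, N_m.
\end{equation}
The only role of the factor $e^{\sqrt{m}}$ is to ensure monotonicity in the next
lemma. The metric $g_m := FS(H_m)^{1/m}$ is smooth. Its curvature
$\omega_m := c_1(L,g_m)$ is positive, because $m \omega_m$ is the pull-back of a
Fubini-Study form by the Kodaira embedding.

\begin{lem}\label{lem_approx}
As $m$ runs over the sufficiently large powers of $2$, the metrics $g_m$ decrease
pointwise to $h$.
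\end{lem}

\begin{proof}
By (\ref{eq_john}), we have
$e^{1/\sqrt{m}} h_m \leq g_m \leq e^{1/\sqrt{m}} n_m^{1/(2m)} h_m$. Since
$\log n_m = O(\log m)$, this gives $g_m \to h$. Since $h_{2m} \leq h_m$, it also
gives, for large $m$,
\[
  g_{2m} \leq \exp\Big( \frac{1}{\sqrt{2m}} + \frac{\log n_{2m}}{4m} \Big) h_{2m}
  \leq e^{1/\sqrt{m}} h_m \leq g_m. \qedhere
\]
\end{proof}

\subsection{Energy of a monotone sequence of smooth potentials}\label{sect_energy}

We now record a consequence of a standard inequality for the Aubin-Mabuchi energy,
together with its proof. Let $\theta \in c_1(L)$ be a K\"ahler form, and write
$\theta_u := \theta + dd^c u$.

\begin{lem}\label{lem_energy}
Let $u_1 \leq u_2 \leq \cdots$ be smooth functions on $X$, bounded from above by a
constant $M$, with $\theta_{u_j} \geq 0$. Let $u_\infty$ be their pointwise limit.
Then $\int_X (u_\infty - u_j)\, \theta_{u_j}^n \to 0$, as $j \to \infty$.
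\end{lem}

\begin{proof}
For smooth $u$, put
$E(u) := \sum_{i=0}^n \int_X u\, \theta_u^i \wedge \theta^{n-i}$. For smooth $v$,
Stokes' formula and the identity $dd^c u = \theta_u - \theta$ give a telescoping
sum:
\[
  \frac{d}{dt}\Big|_{t=0} E(u+tv)
  = \sum_{i=0}^n \int_X v \big( (i+1)\, \theta_u^i \wedge \theta^{n-i}
     - i\, \theta_u^{i-1} \wedge \theta^{n-i+1} \big)
  = (n+1) \int_X v\, \theta_u^n.
\]
Hence, for $l \geq j$,
\begin{align*}
  E(u_l) - E(u_j)
  &= (n+1) \int_0^1 \int_X (u_l - u_j)
     \big( (1-t)\theta_{u_j} + t \theta_{u_l} \big)^n \, dt \\
  &\geq \int_X (u_l - u_j)\, \theta_{u_j}^n \geq 0,
\end{align*}
where we kept only the term $(1-t)^n \theta_{u_j}^n$ of the binomial expansion.
The sequence $E(u_j)$ is thus non-decreasing and at most $(n+1)MV$, so it has a
finite limit $E_\infty$. Letting $l \to \infty$, we get by monotone convergence
$0 \leq \int_X (u_\infty - u_j)\, \theta_{u_j}^n \leq E_\infty - E(u_j)$, and the
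right-hand side tends to zero.
\end{proof}

\section{Comparison of submultiplicative norms with sup-norms}\label{sect_class}

In Section \ref{sect_cont}, we state our basic estimate and derive Theorem
\ref{thm_cont} from it. In Section \ref{sect_bnd}, we derive Theorem
\ref{thm_bnd}.

\subsection{The basic estimate and the continuous case}\label{sect_cont}

The estimate says that a norm which is bounded on powers of sections is bounded by
the sup-norm, up to a polynomial factor. Let $A$, $B$ be very ample line bundles
on $X$, and let $H_A$, $H_B$ be Hermitian norms on $H^0(X,A)$, $H^0(X,B)$. We
endow $A^q \otimes B$ with the metric $FS(H_A)^q \cdot FS(H_B)$, and $X$ with the
measure
\[
  \mu := \frac{1}{n!}\, c_1(A, FS(H_A))^n.
\]
These define the norms $\|\cdot\|_{L^\infty}$ and $\|\cdot\|_{L^2}$ on
$H^0(X, A^q \otimes B)$.

\begin{thm}\label{thm_key}
For all sufficiently large $q$, the following holds for every
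$f \in H^0(X, A^q \otimes B)$.
\begin{enumerate}
\item[a)] If $\|\cdot\|$ is any norm on $H^0(X, A^q \otimes B)$ such that
$\|\sigma^q \tau\| \leq 1$ for all unit vectors $\sigma$ of $H_A$ and $\tau$ of
$H_B$, then $\|f\| \leq 2 q^n \mu(X) \|f\|_{L^\infty}$.
\item[b)] We have $\|f\|_{L^\infty}^2 \leq 6 q^n \|f\|_{L^2}^2$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sect_peak}. To apply the theorem, fix a large
$m$, write $k = qm + r$ with $m \leq r < 2m$, and take
\begin{equation}\label{eq_choice}
  (A,H_A) := (L^m, H_m), \qquad (B,H_B) := (L^r, H_r).
\end{equation}
The metric on $A^q \otimes B = L^k$ is then $\gamma_k := g_m^{qm} g_r^r$. In the
rest of Section \ref{sect_class}, $C$ denotes constants which may depend on $m$,
but not on $k$. As $r$ takes finitely many values and $qm \leq k$, we have
\begin{equation}\label{eq_twist}
  C^{-1} g_m^k \leq \gamma_k \leq C g_m^k,
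  \qquad
  q^n \mu \leq \frac{k^n}{n!}\, \omega_m^n.
\end{equation}
For unit vectors $\sigma$ of $H_m$ and $\tau$ of $H_r$, submultiplicativity and
(\ref{eq_john}) give
$\|\sigma^q \tau\|_k \leq \|\sigma\|_m^q \|\tau\|_r \leq 1$. So Theorem
\ref{thm_key}a) applies to $N_k$. For all large $k$, it yields
\begin{equation}\label{eq_upper}
  \|f\|_k \leq \frac{2V}{n!}\, k^n \sup_X |f|_{\gamma_k},
  \qquad f \in H^0(X,L^k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_cont}]
Let $\epsilon > 0$. As $h$ is continuous, Lemma \ref{lem_approx} and Dini's
theorem provide $m$ with $g_m \leq e^{\epsilon/2} h$. By (\ref{eq_lower}),
(\ref{eq_twist}) and (\ref{eq_upper}), for all large $k$,
\[
  \ban_k(h) \leq N_k \leq C k^n \ban_k(g_m) \leq e^{\epsilon k} \ban_k(h).
  \qedhere
\]
\end{proof}

\begin{rem}
The statement on tensor norms which underlies \cite{Fin} now becomes a corollary.
Let $(W,N_1)$ be a finite dimensional complex normed space. On
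$\mathrm{Sym}^k W = H^0(\mathbb{P}(W^*), \mathcal{O}(k))$, let $N_k$ be the
quotient of the projective tensor norm. Then $N$ is submultiplicative and
dominates $\ban(FS(N_1))$, so $FS(N) = FS(N_1)$, which is continuous. Hence
$N \sim \ban(FS(N_1))$. The injective tensor norm lies between these two norms,
so it is equivalent to both.
\end{rem}

\subsection{The bounded case}\label{sect_bnd}

When $h$ is not continuous, the convergence $g_m \to h$ is not uniform. We instead
squeeze $N_k$ and $\ban_k(h)$ between two $L^2$-norms and compare those on
average.

\begin{proof}[Proof of Theorem \ref{thm_bnd}]
Since $N \geq \ban(h_0)$, formula (\ref{eq_fs}) gives $h \geq h_0$. Let $m$ run
over the sequence from Lemma \ref{lem_approx}, with first term $m_1$. The Borel
functions $v_m := \log(g_m/h)$ satisfy $0 \leq v_m \leq M$, where
$M := \sup_X \log(g_{m_1}/h_0)$. Lemma \ref{lem_energy}, applied to
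$\theta = \omega_{m_1}$ and to the functions $\log(g_{m_1}/g_m)$, shows that
\begin{equation}\label{eq_small}
  \lim_{m \to \infty} \int_X v_m\, \omega_m^n = 0.
\end{equation}

Now fix $m$, make the choice (\ref{eq_choice}), and let $k$ be large. Define
Hermitian norms $Q \leq P$ on $H^0(X,L^k)$ by
\[
  P(f)^2 := \int_X |f|_{\gamma_k}^2 \, d\mu,
  \qquad
  Q(f)^2 := \int_X e^{-2k v_m} |f|_{\gamma_k}^2 \, d\mu.
\]
By (\ref{eq_twist}), (\ref{eq_lower}), (\ref{eq_upper}) and Theorem
\ref{thm_key}b), we have
\[
  C^{-1} Q \leq \ban_k(h) \leq N_k \leq C k^{3n/2} P.
\]
Therefore, as functions on $H^0(X,L^k) \setminus \{0\}$,
\begin{equation}\label{eq_sandwich}
  0 \leq \log \frac{N_k}{\ban_k(h)} \leq \log \frac{P}{Q} + C \log k.
\end{equation}
Choose a basis $f_1, \ldots, f_{n_k}$ which is orthonormal for $P$ and orthogonal
for $Q$, and write $Q(f_i) = e^{-k a_i}$, so that $0 \leq a_i \leq M$. By the
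min-max principle, the numbers $\lambda_j$ from (\ref{eq_spec}) are, up to order,
the $k a_i$ for the pair $(Q,P)$ and the $-k a_i$ for the pair $(P,Q)$. Each
$\lambda_j$ is monotone in the ratio of the two norms. So (\ref{eq_sandwich}) and
Minkowski's inequality give, for either order of the arguments of $d_p$,
\begin{equation}\label{eq_dp}
  \frac{1}{k}\, d_p\big(N_k, \ban_k(h)\big)
  \leq \Big( \frac{1}{n_k} \sum_i a_i^p \Big)^{1/p} + \frac{C \log k}{k}.
\end{equation}

Jensen's inequality for the probability measure $|f_i|_{\gamma_k}^2 d\mu$ gives
\[
  a_i = - \frac{1}{2k} \log \int_X e^{-2k v_m} |f_i|_{\gamma_k}^2 \, d\mu
  \leq \int_X v_m |f_i|_{\gamma_k}^2 \, d\mu.
\]
Moreover,
$\sum_i |f_i(x)|_{\gamma_k}^2 = \sup_{P(f) = 1} |f(x)|_{\gamma_k}^2 \leq 6 q^n$ by
Theorem \ref{thm_key}b). Summing over $i$ and using (\ref{eq_twist}), we find
\[
  \sum_i a_i^p \leq M^{p-1} \sum_i a_i
  \leq 6 M^{p-1} \frac{k^n}{n!} \int_X v_m \, \omega_m^n.
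\]
Together with (\ref{eq_hilb}) and (\ref{eq_dp}), this shows that
\[
  \limsup_{k \to \infty} \frac{1}{k}\, d_p\big(N_k, \ban_k(h)\big)
  \leq \Big( \frac{6 M^{p-1}}{V} \int_X v_m \, \omega_m^n \Big)^{1/p}.
\]
The left-hand side does not depend on $m$, so it vanishes by (\ref{eq_small}).
\end{proof}

\section{Averages of peak sections}\label{sect_peak}

It remains to prove Theorem \ref{thm_key}, whose notation we keep; nothing else
from the preceding sections is used. In Section \ref{sect_repr}, we show that peak
sections almost reproduce the values of holomorphic sections. In Section
\ref{sect_inv}, we turn this into an exact decomposition.

\subsection{An approximate reproducing formula}\label{sect_repr}

We begin by defining the peak sections. Let $(s_i)$ be an orthonormal basis for
$H_A$. By (\ref{eq_fs}) and the Cauchy-Schwarz inequality, the metric $FS(H_A)$ is
characterized by
\begin{equation}\label{eq_sum}
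  \sum_i |s_i(x)|^2 = 1, \qquad x \in X.
\end{equation}
For $x \in X$, choose a unit vector $\xi \in A_x$ and put
$\sigma_x := \sum_i \scal{\xi}{s_i(x)} s_i$. By (\ref{eq_sum}), this is a unit
vector of $H_A$ with $\sigma_x(x) = \xi$, and
$\scal{s}{\sigma_x}_{H_A} = \scal{s(x)}{\sigma_x(x)}$ for all $s \in H^0(X,A)$. In
particular,
\begin{equation}\label{eq_sym}
  \scal{\sigma_y(x)}{\sigma_x(x)} = \scal{\sigma_y}{\sigma_x}_{H_A}
  = \scal{\sigma_y(y)}{\sigma_x(y)}.
\end{equation}
Thus $|\sigma_x(y)| \leq 1$. Equality forces $\sigma_x$ and $\sigma_y$ to be
proportional, so that the same sections vanish at $x$ and at $y$. As $A$ is very
ample, this happens only for $y = x$.

Define $\tau_x \in H^0(X,B)$ in the same way, and let
\[
  e_x := \sigma_x^q \tau_x \in H^0(X, A^q \otimes B).
\]
This section is determined by $x$ up to a complex factor of modulus one, and
$|e_x| \leq |e_x(x)| = 1$.

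\begin{lem}\label{lem_repr}
There is $C > 0$ such that for all $q \geq 1$, $x \in X$ and
$f \in H^0(X, A^q \otimes B)$,
\[
  \Big| q^n \int_X \scal{f}{e_x} \, d\mu - \scal{f(x)}{e_x(x)} \Big|
  \leq \frac{C}{q} \|f\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Take an orthonormal basis $s_0, \ldots, s_d$ with $s_0 = \sigma_x$, and let
$w := (s_1/s_0, \ldots, s_d/s_0)$. By (\ref{eq_sum}), we have $w(x) = 0$ and, near
$x$,
\[
  |\sigma_x|^2 = \frac{1}{1 + |w|^2}, \qquad
  c_1(A, FS(H_A)) = \frac{\sqrt{-1}}{2\pi}\, \partial \overline{\partial}
  \log(1 + |w|^2).
\]
Since $A$ is very ample, $dw$ is injective at $x$. After a unitary change of
$s_1, \ldots, s_d$, its image is $\comp^n \times \{0\}$. Then
$z := (w_1, \ldots, w_n)$ identifies a neighborhood $U$ of $x$ with a ball
$\{ |z| < \rho \}$, and the other components of $w$ are $O(|z|^2)$. On $U$, we get
\begin{equation}\label{eq_taylor}
  |\sigma_x|^2 = e^{-|z|^2 + O(|z|^4)}, \qquad
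  |\tau_x|^2 = e^{O(|z|^2)}, \qquad
  d\mu = \pi^{-n} e^{O(|z|^2)} \, d\lambda,
\end{equation}
where $\lambda$ is the Lebesgue measure. The second expansion holds because
$|\tau_x|^2$ attains its maximal value $1$ at $x$.

The pairs consisting of a point $x$ and a basis adapted to it as above form a
compact set. Hence the constants in (\ref{eq_taylor}) can be chosen independently
of $x$, and any sufficiently small $\rho$ works for all $x$. For each such $\rho$,
we have $|\sigma_x| \leq \kappa$ outside $U$, with $\kappa < 1$ independent of
$x$, because $|\sigma_x(y)|$ is continuous on $X \times X$ and less than $1$ off
the diagonal.

Assume that $\|f\|_{L^\infty} = 1$. The contribution of $X \setminus U$ to
$q^n \int_X \scal{f}{e_x} d\mu$ is at most $q^n \kappa^q \mu(X) = O(1/q)$ in
absolute value. On $U$, write $f = F e_x$. The function $F$ is holomorphic,
$F(0) = \scal{f(x)}{e_x(x)}$ and $|F| \leq 1/|e_x|$. Let
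$d\nu := (q/\pi)^n e^{-q|z|^2} d\lambda$, a Gaussian probability measure on
$\comp^n$, and let $\delta := |z|^2 + q|z|^4$. By (\ref{eq_taylor}), there is a
real function $R$ on $U$ such that
\[
  q^n \scal{f}{e_x} \, d\mu = F e^{R} \, d\nu, \qquad
  |R| \leq C_0 \delta, \qquad
  |F| \leq e^{q|z|^2/2 + C_0 \delta},
\]
where $C_0$ does not depend on $x$, $q$, $f$, and remains valid when $\rho$
decreases. We fix $\rho$ with $2 C_0 \rho^2 \leq 1/4$, so that
$2 C_0 \delta \leq (1 + q|z|^2)/4$ on $U$.

As $\nu$ is radial, the mean value property gives
\[
  \int_U F \, d\nu = F(0)\, \nu(U) = F(0) + O(1/q).
\]
For the remainder, the inequality $|e^R - 1| \leq |R| e^{|R|}$ and the
substitution $\zeta = \sqrt{q}\, z$ give
\begin{align*}
  \int_U |F| \, |e^R - 1| \, d\nu
  &\leq 2 C_0 \int_{\comp^n} \delta\, e^{3q|z|^2/4} \, d\nu \\
  &= \frac{2 C_0}{\pi^n q} \int_{\comp^n}
     \big( |\zeta|^2 + |\zeta|^4 \big) e^{-|\zeta|^2/4} \, d\lambda(\zeta)
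   = O(1/q).
\end{align*}
Adding the three contributions proves the lemma.
\end{proof}

\subsection{Inversion of the averaging operator}\label{sect_inv}

We conclude by reading Lemma \ref{lem_repr} as the statement that a certain
operator is close to the identity, and hence invertible.

\begin{proof}[Proof of Theorem \ref{thm_key}]
Define an endomorphism $T$ of the finite dimensional space $H^0(X, A^q \otimes B)$
by
\begin{equation}\label{eq_T}
  Tf := q^n \int_X \scal{f(y)}{e_y(y)} \, e_y \, d\mu(y).
\end{equation}
The integrand does not change when $e_y$ is multiplied by a number of modulus one,
so it is a well-defined smooth function of $y$. By (\ref{eq_sym}) and its analogue
for $B$, we have $\scal{e_y(x)}{e_x(x)} = \scal{e_y(y)}{e_x(y)}$. Since $e_y(y)$
is a unit vector in a complex line, it follows that
\begin{equation}\label{eq_Tx}
  \scal{Tf(x)}{e_x(x)}
  = q^n \int_X \scal{f(y)}{e_y(y)} \scal{e_y(y)}{e_x(y)} \, d\mu(y)
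  = q^n \int_X \scal{f}{e_x} \, d\mu.
\end{equation}
Lemma \ref{lem_repr} therefore says that
$\|Tf - f\|_{L^\infty} \leq \frac{C}{q} \|f\|_{L^\infty}$. For $q \geq 2C$, we
obtain
\begin{equation}\label{eq_iso}
  \tfrac{1}{2} \|f\|_{L^\infty} \leq \|Tf\|_{L^\infty}
  \leq \tfrac{3}{2} \|f\|_{L^\infty}.
\end{equation}

In particular, $T$ is bijective, and any $f$ can be written as $f = Tu$ with
$\|u\|_{L^\infty} \leq 2 \|f\|_{L^\infty}$. For a norm as in a), we have
$\|e_y\| \leq 1$ for all $y$. The triangle inequality in (\ref{eq_T}) then gives
\[
  \|f\| \leq q^n \int_X |u| \, d\mu \leq 2 q^n \mu(X) \|f\|_{L^\infty},
\]
which is a).

For b), apply (\ref{eq_Tx}) and (\ref{eq_iso}) to the section $e_x$ to get
$q^n \|e_x\|_{L^2}^2 = |Te_x(x)| \leq 3/2$. For an arbitrary $f$, the same two
formulas and the Cauchy-Schwarz inequality now give
\[
  \|f\|_{L^\infty}^2 \leq 4 \|Tf\|_{L^\infty}^2
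  \leq 4 q^{2n} \|f\|_{L^2}^2 \sup_{x \in X} \|e_x\|_{L^2}^2
  \leq 6 q^n \|f\|_{L^2}^2. \qedhere
\]
\end{proof}

\end{document}
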